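\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\MAsigma}{\mathsf{MA}(\sigma\text{-}\mathrm{centered})}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\hQ}{\mathfrak{h}_{\mathbb{Q}}}
\newcommand{\re}{{\upharpoonright}}

\begin{document}

\title{Finite powers and countable dense homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

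\begin{abstract}
We prove in $\ZFC$ that for every set $S$ of positive integers there is a homogeneous Bernstein set $X$ such that $X^n$ is countable dense homogeneous if and only if $n\in S$. The remaining finite powers have $\cccc$ types of countable dense subsets. If $1\notin S$, then $X$ can be made rigid instead of homogeneous. This removes Martin's Axiom from a theorem of Medini, extends it to all finite exponents, and answers several of his questions.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this article are separable and metrizable, and finite sets count as countable. Two countable dense subsets of a space $X$ have the same \emph{type} if some homeomorphism of $X$ maps one onto the other. The space is \emph{countable dense homogeneous} ($\CDH$) if there is only one type. There are never more than $\cccc$ types. A space is \emph{rigid} if it has no homeomorphism other than the identity, and \emph{completely Baire} if all its closed subspaces are Baire. A subset of $2^\omega$ is a \emph{Bernstein set} if both it and its complement meet every perfect set. Bernstein sets are zero-dimensional and completely Baire.

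The classification of Hru\v{s}\'ak and Zamora Avil\'es \cite{hz} implies that countable products of zero-dimensional Borel $\CDH$ spaces are $\CDH$. Baldwin and Beaudoin \cite{bb} obtained a $\CDH$ Bernstein set from $\MAsigma$, and their method led to the following result \cite[Theorem 1.5]{medini}.

\begin{theorem}[Medini]\label{medini}
Under $\MAsigma$, there is a zero-dimensional, homogeneous, completely Baire $\CDH$ space whose square is not $\CDH$.
\end{theorem}

Two related $\ZFC$ results are known. Hevessy \cite{hevessy} found a zero-dimensional $\CDH$ space whose square has $\cccc$ types of countable dense subsets. It is the sum of $2^\omega$ and a $\lambda$-set, so it is neither homogeneous nor Baire. Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite{hhm} found a meager space $X$ such that all finite powers of $X$ are $\CDH$ while $X^\omega$ is not. The last assertion rests on the following fact \cite[Corollary 2.5]{hg}, which also shows that $X^\omega$ is never $\CDH$ for a Bernstein set $X$. We refer to \cite{hm} for a survey of the area.

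\begin{theorem}[Hern\'andez-Guti\'errez]\label{hg}
If $X$ is non-empty, has no isolated points, and $X^\omega$ is $\CDH$, then $X$ contains a copy of $2^\omega$.
\end{theorem}

Our main result says that the finite powers are subject to no restriction at all. No assumption beyond $\ZFC$ is made.

\begin{theorem}\label{main}
Let $S$ be any set of positive integers. There is a homogeneous Bernstein set $X$ such that $X^n$ is $\CDH$ for every $n\in S$, while $X^m$ has $\cccc$ types of countable dense subsets for every positive integer $m\notin S$. If $1\notin S$, then ``homogeneous'' can be replaced by ``rigid''.
\end{theorem}

Taking $S=\{n:1\leq n<\kappa\}$ or $S=\{n:n\geq\kappa\}$, and using Theorem \ref{hg}, we obtain the following.

\begin{corollary}\label{answers}
\begin{enumerate}
\item[(a)] Whenever $2\leq\kappa\leq\omega$, there is a zero-dimensional, homogeneous, completely Baire space $X$ such that $X^n$ is $\CDH$ for $1\leq n<\kappa$ and $X^\kappa$ is not.
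\item[(b)] Whenever $2\leq\kappa<\omega$, there is a rigid zero-dimensional space $X$ such that $X^\kappa$ is $\CDH$ and $X^n$ is not $\CDH$ for $1\leq n<\kappa$.
\end{enumerate}
\end{corollary}

Part (a) answers \cite[Question 1.7]{medini} completely. Its case $\kappa=2$ is the full statement of Theorem \ref{medini} in $\ZFC$, as asked for in \cite[Question 1.6]{medini}. Part (b) answers \cite[Question 1.11]{medini} and the first half of \cite[Question 1.10]{medini}. It should be compared with Lawrence's rigid set of reals with homogeneous square \cite{lawrence}. We know of no earlier $\ZFC$ example even of a $\CDH$ Bernstein set.

As in \cite{bb} and \cite{medini}, we close $X$ under the homeomorphisms that we want and destroy the others by Sierpi\'nski's technique (see \cite{vanmill}). Two devices replace Martin's Axiom. The first (\S2 and \S3) is to use $2$-adic maps with algebraically independent derivatives. This makes it possible to arrange that every homeomorphism of $X^m$ is, on a dense open set, locally a composition of the chosen maps. The second (\S4) controls what these compositions do to countable dense sets. It adapts the base matrices of Balcar, Pelant and Simon \cite{bps} to the order of dense sets studied in \cite{bhh}; see also \cite{bdh}. The space is built in \S5 and its properties are checked in \S6.

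Our method leaves the following two problems open. The second is what remains of \cite[Question 1.8]{medini}.

\begin{question}
For which $S$ is there a zero-dimensional space $X$ such that $X^\omega$ is $\CDH$ and, for positive integers $n$, the power $X^n$ is $\CDH$ exactly when $n\in S$?
\end{question}

\begin{question}
Can the square of a zero-dimensional $\CDH$ space have more than one, but fewer than $\cccc$, types of countable dense subsets?
\end{question}

\section{Homeomorphisms with independent derivatives}

We replace $2^\omega$ by the ring $\OO$ of $2$-adic integers, which is homeomorphic to it. We write $|\cdot|$ for the $2$-adic absolute value and for the maximum norm on $\QQQ_2^n$. A \emph{ball} in $\OO^n$ is a coset of some $2^k\OO^n$. A subset of $\OO^n$ is \emph{thin} if it is nowhere dense, and \emph{thick} otherwise.

A map $\varphi:\OO^n\to\OO^k$ is \emph{flat} if $|\varphi(u)-\varphi(u')|\leq\frac12|u-u'|^2$ for all $u,u'$. By the ultrametric inequality, sums, products and uniform limits of flat maps are flat.

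By Mycielski's theorem \cite[Theorem 19.1]{kechris}, $2\OO$ contains a Cantor set that is algebraically independent over $\QQQ$. Split off infinitely many disjoint Cantor subsets of it, and use in each one a Cantor scheme with rapidly shrinking diameters. This gives a continuous injection
$$
\lambda:\bigoplus_{n\geq 1}\big(2^\omega\times\OO^n\times\{1,\dots,n\}\times\{0,\dots,n\}\big)\longrightarrow 2\OO
$$
that has algebraically independent range and is flat in the second variable. The numbers $\lambda(\theta,u,i,j)$ are the \emph{labels} of $(\theta,u)$. For $u\in\OO^n$, set
$$
M_\theta(u)=\mathrm{Id}+\big(\lambda(\theta,u,i,j)\big)_{1\leq i,j\leq n},\qquad e_\theta(u)=\big(\lambda(\theta,u,i,0)\big)_{1\leq i\leq n}.
$$
An \emph{operation} of arity $n$ and index $\theta$ is a map $f:\OO^n\to\OO^n$ of the form $f(u)=M_\theta(u)u+\varphi(u)$ with $\varphi$ flat. It satisfies
\begin{equation}\label{taylor}
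|f(u')-f(u)-M_\theta(u)(u'-u)|\leq\tfrac12|u'-u|^2.
\end{equation}
The matrix $M_\theta(u)$ is congruent to the identity modulo $2$, so it preserves norms. Hence $f$ is an isometry, and it is onto by compactness.

The next proof is a back-and-forth interpolation in the style of Franklin \cite{franklin}, with an extra parameter.

\begin{lemma}\label{family}
Let $\theta\in 2^\omega$, $R^-\subseteq A\subseteq\OO^n$ and $R^+\subseteq B\subseteq\OO^n$. Assume that these four sets are all countable dense, or all singletons. Then there are operations $f_t$ of index $\theta$, for $t\in 2^\omega$, with the following properties.
\begin{enumerate}
\item[(a)] $f_t[A]=B$, and each $a\in A$ satisfies $a\in R^-$ or $f_t(a)\in R^+$.
\item[(b)] If $t$ and $t'$ first differ at $k$ and $u\notin A$, then
$f_{t'}(u)-f_t(u)=s\,(e_\theta(u)+\varepsilon)$,
where $s$ is plus or minus a power of $2$, and $|s|,|\varepsilon|\leq 2^{-k}$.
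\end{enumerate}
\end{lemma}

\begin{proof}
For a non-empty finite $F\subseteq\OO^n$, let $\rho_F$ vanish on $F$, and let $\rho_F(u)=2^{2\ell+1}$ if $u$ has distance $2^{-\ell}$ from $F$. If $u$ and $u'$ have different distances from $F$, then $|u-u'|$ is at least the larger of the two. So $\rho_F$ is flat. Moreover, $|\rho_F(u)|$ can only decrease when $F$ grows.

Fix $t$. We successively modify an operation $g$ and enlarge a finite set $F\subseteq A$ with $g[F]\subseteq B$, never changing $g$ on $F$. Start with $F=\{a\}$ for some $a\in R^-$, and with $g(u)=M_\theta(u)u+c$, where $c$ is chosen so that $g(a)\in B$. At step $k\in\omega$, first add $t(k)2^{k^2}\rho_Fe_\theta$ to $g$. In the dense case, then make two corrections. Each adds $c\rho_F$ to $g$, where $c=(b-g(a))/\rho_F(a)$, and then puts $a$ into $F$. The points $a$ and $b$ are chosen as follows, so that $|c|\leq 2^{-(k+1)^2}$.
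\begin{itemize}
\item In the first correction, $a$ is the first point of $A\setminus F$ in a fixed enumeration, and $b\in R^+$ is sufficiently close to $g(a)$.
\item In the second, $b$ is the first point of $B\setminus g[F]$, and $a\in R^-$ is sufficiently close to $g^{-1}(b)$. Note that $\rho_F$ is a non-zero constant near $g^{-1}(b)$.
\end{itemize}
All choices made before step $k$ are to depend only on $t\re k$. The limit $f_t$ is an operation satisfying (a).

For (b), let $F$ be the finite set at the beginning of step $k$, which is the same for $t$ and $t'$. Then $f_{t'}(u)-f_t(u)$ is $\pm2^{k^2}\rho_F(u)e_\theta(u)$ plus terms of norm at most $2^{-(k+1)^2}|\rho_F(u)|$, and $\rho_F(u)\neq 0$.
\end{proof}

\section{Free extensions}

Let $\FF$ be a set of operations with distinct indices. A set $Z\subseteq\OO$ is \emph{$\FF$-closed} if $f[Z^n]=Z^n$ for every $f\in\FF$, where $n$ is the arity of $f$. An \emph{instance} is a pair $(f,u)$ with $u\in\OO^n$. Its \emph{sides} are $u$ and $f(u)$, and its labels are those of $(\theta,u)$, where $\theta$ is the index of $f$. Distinct instances have no label in common.

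A \emph{program} over $(\FF,Z)$ in $m\geq 0$ variables is a finite sequence of \emph{gates}. Each gate names a map $f$ or $f^{-1}$ with $f\in\FF$, and assigns a \emph{source} to each of its input positions. A source is a constant from $Z$ or a \emph{wire}, that is, a variable or an output position of an earlier gate. A gate is an \emph{ancestor} of its own outputs, and of the outputs of any gate that has a source of which it is an ancestor. Once the variables are given a value $p\in\OO^m$, every source has a value and every gate determines an instance. The value of a fixed source, as a function of $p$, is called a \emph{polynomial}.

For the rest of this section, $Z$ is $\FF$-closed, $Y\subseteq\OO\setminus Z$, and $\FF$, $Z$, $Y$ have size less than $\cccc$. In particular, there are fewer than $\cccc$ programs. An instance of a member of $\FF$ is \emph{old} if its sides have all their coordinates in $Z$. We consider two kinds of extensions $Z'$ of $Z$.
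\begin{itemize}
\item \emph{Extension by a point} $p\in\OO^m$. Here $Z'$ is the $\FF$-closure of $Z\cup\{p_1,\dots,p_m\}$, and programs are evaluated at $p$.
\item \emph{Extension by an operation} $f_t$ from Lemma \ref{family}, where $\theta$ is a new index and $A,B\subseteq Z^n$. Here $Z'$ is the $(\FF\cup\{f_t\})$-closure of $Z$, and programs have no variables but may use $f_t$. The instances $(f_t,a)$ with $a\in A$ are called \emph{exceptional}, and they also count as old.
\end{itemize}
A program is \emph{proper} if its gates determine distinct instances, none of which is old. Any program can be made proper by deleting gates and redirecting sources, without losing any value outside $Z$. The extension is \emph{free} if, in every proper program, the wires take pairwise distinct values outside $Z\cup Y$. In this case $Z'\cap Y=\varnothing$.

\begin{lemma}\label{heads}
In a free extension, one can select a side of every instance in $Z'$ that is not old, called its \emph{head}, so that no point occurs twice as a coordinate of a head and no such point lies in $Z$.
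\end{lemma}

\begin{proof}
List these instances transfinitely, so that each has a side whose coordinates come from $Z$, from $p$, or from earlier heads. Let the other side be its head. This exhausts the instances, because the process can only stop at a closed set. Any finitely many of them occur in a proper program with their heads as outputs.
\end{proof}

Consider a proper program. Suppose that we assign distinct rational numbers to the variables, $0$ to the constants, and a rational number $r$ to each gate. We call the number assigned to a source its \emph{variation}. The outputs of a gate with instance $(f,u)$ receive their variations by solving
\begin{equation}\label{variation}
\dot y=M_\theta(u)\dot u+r\,e_\theta(u),
\end{equation}
where $\dot u$ and $\dot y$ are the vectors of variations on the sides $u$ and $f(u)$.

\begin{lemma}\label{independent}
If a gate has $r\neq 0$ or has a source with non-zero variation, then all its outputs have non-zero variation. Two distinct wires have distinct variations unless both variations vanish.
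\end{lemma}

\begin{proof}
Let $L$ be the field generated by the labels of the earlier gates. It contains the variations of all earlier wires. Write $M=M_\theta(u)$ and $e=e_\theta(u)$. The entries of $e$ are algebraically independent over $L$. The entries of $M$ are algebraically independent over $L(e)$, and hence so are those of $M^{-1}$. The vector of output variations is $M\dot u+re$ or $M^{-1}(\dot y-re)$. Under the hypothesis of the first assertion, its entries are therefore algebraically independent over $L$. Otherwise it vanishes. Both assertions follow.
\end{proof}

Let $v=(1,2,\dots,m)$. The \emph{direction} of $p,p'\in\OO^m$ with $p_1\neq p_1'$ is $(p'-p)/(p'_1-p_1)$. A perfect set $P\subseteq\OO^m$ is \emph{tangent to $v$} if its points have distinct first coordinates and, for each $p\in P$, the direction of $p,p'$ tends to $v$ as $p'\to p$ in $P$. Every perfect subset of $\OO$ has this property.

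\begin{lemma}\label{free}
\begin{enumerate}
\item[(a)] If $P$ is tangent to $v$, then all but fewer than $\cccc$ points of $P$ give a free extension.
\item[(b)] If $\FF$, $Z$ and $Y$ are countable, then comeager many $p\in\OO^m$ give a free extension.
\item[(c)] For all but fewer than $\cccc$ values of $t$, the extension by $f_t$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
A failure of freeness is witnessed by a proper program and an equation, which equates a wire with another wire or with an element of $Z\cup Y$. We may assume that every gate is an ancestor of a wire in the equation. There are at most $|\FF|+|Z|+|Y|+\omega$ such witnesses. Fix one, and let $W$ be the set of parameters $p$ or $t$ at which the program is proper and the equation holds.

For (a) and (b), let $p\in W$. Give the $j$-th variable variation $j$, and set $r=0$ at every gate. Every gate has a wire among its sources, since its instance is not old. By Lemma \ref{independent}, the wires have distinct non-zero variations. If $p'\to p$ with direction tending to $v$, then \eqref{taylor} shows by induction on wires $x$ that
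\begin{equation}\label{limit}
\big(x(p')-x(p)\big)/(p'_1-p_1)\longrightarrow\dot x,
\end{equation}
where $\dot x$ is the variation of $x$. So the equation eventually fails at $p'$. Hence $W\cap P$ is discrete, and therefore countable, which proves (a). Also, the equation cannot hold on a neighborhood of a point of $W$. As it is a closed condition, $W$ is thin, which proves (b).

For (c), it suffices to show that $W$ is discrete. Suppose that $t_i\to t$ in $W$, with $t_i\neq t$. The first gate has only constant sources, so it must use the new operation. For each gate $\gamma$ that uses the new operation, let $(f_t,u_\gamma)$ be its instance at $t$. Then $u_\gamma\notin A$, so Lemma \ref{family} gives
$$
f_{t_i}(u_\gamma)-f_t(u_\gamma)=s_{\gamma,i}\,\big(e_\theta(u_\gamma)+o(1)\big).
$$
Let $s_i$ be one of the $s_{\gamma,i}$ of largest absolute value, so that $s_i\to 0$. After passing to a subsequence, each $s_{\gamma,i}/s_i$ converges to some $r_\gamma$, which is $0$ or plus or minus a power of $2$, and some $r_\gamma$ equals $1$. Set $r=0$ at the other gates.

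We claim that $(x(t_i)-x(t))/s_i\to\dot x$ for every wire $x$. Let $u,y$ be the sides of $\gamma$ at $t$, and let $u^i,y^i$ be its sides at $t_i$. By \eqref{taylor},
$$
y^i-y=M_\theta(u)(u^i-u)+\big(f_{t_i}(u)-f_t(u)\big)+\varepsilon_i,\qquad|\varepsilon_i|\leq\tfrac12|u^i-u|^2.
$$
The same holds at the other gates, without the middle term. If one side moves by $O(|s_i|)$, then so does the other, and dividing by $s_i$ gives \eqref{variation} in the limit. The claim follows by induction.

A gate with $r_\gamma=1$ is an ancestor of a wire in the equation. By Lemma \ref{independent}, the two members of the equation have different variations. So the equation fails at $t_i$ for large $i$, a contradiction.
\end{proof}

The next lemma is our tool for destroying unwanted maps. Its proof uses Mostowski's absoluteness theorem for $\mathbf{\Sigma}^1_1$ statements \cite[Theorem 25.4]{jech}. It also uses the standard fact that a real belonging to two mutually generic extensions of a model belongs to that model.

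\begin{lemma}\label{kill}
Let $T$ be a dense $\Gd$ subset of a ball $U\subseteq\OO^m$, and let $\varphi:T\to\OO$ be continuous. Assume that $\varphi$ does not agree with a polynomial over $(\FF,Z)$ on any non-empty open subset of $T$. Then some $p\in T$ gives a free extension $Z'$ with $\varphi(p)\notin Z'$.
\end{lemma}

\begin{proof}
The \emph{slope} of $p,p'\in T$ is $(\varphi(p')-\varphi(p))/(p'_1-p_1)$, viewed in the compact zero-dimensional space $\QQQ_2\cup\{\infty\}$. Let $\PPP$ consist of the pairs $(V,W)$ such that $V\subseteq U$ is a ball, $W\subseteq\QQQ_2\cup\{\infty\}$ is clopen, and every ball $V'\subseteq V$ contains pairs of points of $T$ with slope in $W$ and direction arbitrarily close to $v$. Order the countable set $\PPP$ by coordinatewise inclusion.

Since $T$ is dense, $(U,\QQQ_2\cup\{\infty\})\in\PPP$. In a condition $(V,W)$, the ball $V$ can be shrunk at will. If $W$ is split into finitely many clopen pieces $W_i$, then some $(V',W_i)$ with $V'\subseteq V$ is a condition. Otherwise, shrinking the ball and the tolerance once for each $i$ would contradict $(V,W)\in\PPP$.

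Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing $\lambda$, $U$, $\varphi$ and the family $\FF$ with its indices. We identify continuous maps with their codes. Build a tree of conditions $(V_\sigma,W_\sigma)$ for $\sigma\in 2^{<\omega}$, decreasing along branches, as follows.
\begin{itemize}
\item Any $p\in V_{\sigma0}\cap T$ and $p'\in V_{\sigma1}\cap T$ have distinct first coordinates, slope in $W_\sigma$, and direction within $2^{-|\sigma|}$ of $v$.
\item Any two conditions on level $k$ form a pair that lies in the first $k$ dense open subsets of $\PPP\times\PPP$ from $N$.
\end{itemize}
The first clause is arranged by taking small balls around a suitable pair of points, and the second by extending further.

The branches $x\in 2^\omega$ give pairwise mutually generic filters $\Gamma_x$ over $N$. Let $p_x$ and $z_x$ be the unique points of $\bigcap_kV_{x\re k}$ and $\bigcap_kW_{x\re k}$. The point $p_x$ avoids every thin set in $N$, so $p_x\in T$. The set $\{p_x:x\in 2^\omega\}$ is tangent to $v$, and the slope of $p_x,p_y$ tends to $z_x$ as $y\to x$.

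Assume that the lemma fails. By Lemma \ref{free}(a) and counting, there are an uncountable $E\subseteq 2^\omega$ and a program with a distinguished source, defining a polynomial $\tau$, such that the program is proper at $p_x$ and $\tau(p_x)=\varphi(p_x)$ for all $x\in E$. We may assume that all gates are ancestors of the distinguished source. We will show that $\tau\in N$.

Let $x$ be a non-isolated point of $E$. By \eqref{limit}, $z_x$ is the variation of the distinguished source at $p_x$. Unfolding \eqref{variation} writes $z_x$ as a sum over the paths from a variable to this source. Each path contributes a non-zero integer times a product of entries of the matrices $M_\theta(u)^{\pm1}$, one for each gate on the path. Different paths give different monomials in algebraically independent elements, and every gate lies on a path. Hence any set of labels generating a field that contains $z_x$ includes a label of every gate.

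The statement that $z_x$ lies in the field generated by finitely many values of $\lambda$ is $\mathbf{\Sigma}^1_1$, so it has a witness in $N[\Gamma_x]$. Since $\lambda$ is injective, $N[\Gamma_x]$ contains the pair $(\theta,u)$ of every gate.

Apply this to two distinct non-isolated points $x,y$ of $E$. The index of each gate lies in $N[\Gamma_x]\cap N[\Gamma_y]$, hence in $N$. So its operation lies in $N$, and both sides of its instance at $p_x$ lie in $N[\Gamma_x]$. The same holds for $y$. Therefore every constant source of a gate lies in $N$. If the distinguished source is itself a constant, then it equals $\varphi(p_x)=\varphi(p_y)$, so it lies in $N$ too. Thus $\tau\in N$. But then $\{p\in T:\varphi(p)=\tau(p)\}$ is a thin set in $N$ that contains $p_x$, a contradiction.
\end{proof}

Let $I$ be a list of $n$ distinct elements of $\{1,\dots,m\}$ and let $h$ be a homeomorphism of $\OO^n$. We write $h^I$ for the homeomorphism of $\OO^m$ that applies $h$ to the coordinates in $I$ and fixes the others. A \emph{word} over $\FF$ on $\OO^m$ is a composition of coordinate permutations and maps $(f^{\pm1})^I$, where $f\in\FF$ has arity at most $m$.

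\begin{lemma}\label{word}
Let $\tau,\sigma:\OO^m\to\OO^m$ have polynomial coordinates, and assume that $\sigma\circ\tau$ is the identity on a ball $U$. Then $\tau$ agrees with a word on some ball contained in $U$.
\end{lemma}

\begin{proof}
We may assume that $\FF$ and $Z$ are countable and that $Y=\varnothing$. Then there are countably many words. By Lemma \ref{free}(b) and the Baire category theorem, it suffices to consider $p\in U$ that gives a free extension, and to find a word sending $p$ to $q=\tau(p)$.

Take a proper program at $p$ that computes $q$ and contains all the instances, other than old ones, that are used in evaluating $\sigma$ at $q$. Let $V$ be the set of values of its wires. By freeness, the size of $V$ is $m$ plus the sum of the arities of the gates.

Now make a second run, starting from $q$ and $Z$. First recover $p$ by evaluating $\sigma$, and then go through the remaining gates, skipping old and repeated instances throughout. Each instance of the program is used once, possibly in the opposite direction. The coordinates of $q$ and the outputs of the second run form a list of length $|V|$ that includes all of $V$. So this list enumerates $V$ without repetitions.

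Call a gate \emph{needed} if it is an ancestor of a coordinate of $q$. We show by backward induction that every needed gate is reversed in the second run. Such a gate has an output that is a coordinate of $q$ or an input of a later needed gate. In both cases this value is already on the list, and it would be listed again if the gate kept its direction.

It follows that the coordinates of $q$ and the inputs of the needed gates are distinct elements of $V$. Each of them is a coordinate of $p$ or an output of a needed gate, and the two collections have the same size. So every coordinate of $p$ and every output of a needed gate is used exactly once, either as an input of a needed gate or as a coordinate of $q$. Executing the needed gates in order, we hold exactly $m$ values at all times. This describes a word that sends $p$ to $q$.
\end{proof}

\section{Combinatorics of dense sets}

Let $Q$ be a non-empty countable space without isolated points. By Sierpi\'nski's theorem, $Q\approx\QQQ$. A \emph{requirement} on $Q$ is a family $\DD$ of dense subsets of $Q$ such that every dense set contains a member of $\DD$, and such that a dense set $R'$ belongs to $\DD$ whenever $R'\setminus R$ is nowhere dense for some $R\in\DD$. Let $\hQ$ be the least size of a collection of requirements whose intersection is not a requirement (see \cite{bhh}).

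Every decreasing sequence of dense sets has a dense pseudointersection, so $\hQ$ is uncountable. Grouping requirements shows that $\hQ$ is regular. Also $\hQ\leq\cccc$. Indeed, for $E\subseteq Q$, it is a requirement that every non-empty open set have a non-empty open subset on which $R$ is inside $E$ or disjoint from $E$, and no dense $R$ meets all of these.

A property of countable dense subsets of $\OO^n$ is called a requirement if it defines a requirement on each of them. Thus fewer than $\hQ$ requirements can always be met at once by passing to a dense subset.

For $C\subseteq\OO^n$, $L\subseteq\OO^k$ and $1\leq s\leq\min\{n,k\}$, define
$$
C\bowtie_sL=\{(u,x,y)\in\OO^s\times\OO^{n-s}\times\OO^{k-s}:(u,x)\in C\text{ and }(u,y)\in L\}.
$$
We call $n$ the \emph{arity} of $C$. The sets $C$ and $L$ \emph{interact} if $C\bowtie_sL$ is thick for $s=\min\{n,k\}$. Changing $C$ or $L$ by a thin set changes $C\bowtie_sL$ by a thin set.

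\begin{lemma}\label{joins}
The following are requirements on countable dense sets $C\subseteq\OO^n$.
\begin{enumerate}
\item[(a)] $C$ does not interact with $L$. Here $L$ is a fixed set of arity greater than $n$ whose points, outside a thin set, are determined by their first $n$ coordinates.
\item[(b)] $C\bowtie_sL$ is thin for all $L\in\LL$. Here $s<n$, and $\LL$ is a fixed family, of any size, of sets of arity greater than $s$ such that $L\bowtie_sL'$ is thin for all $L,L'\in\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $C$ and a ball $U$, it suffices to find a subset of $C$ that is dense in a ball inside $U$ and has the stated property. We can then take the union over a maximal disjoint family of such balls. We may assume that $C\cap U$ itself does not have the property.

(a) Discarding a thin set, assume that $L$ is the graph of a partial function. The set $(C\cap U)\bowtie_nL$ is dense in a ball $V\times W$. Choose points $(u_i,y_i)$ in it such that $\{u_i:i\in\omega\}$ is a dense subset of $V$ and the $y_i$ converge. Then $\{u_i:i\in\omega\}\bowtie_nL=\{(u_i,y_i):i\in\omega\}$ is thin.

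(b) For some $L_0\in\LL$, the set $(C\cap U)\bowtie_sL_0$ is dense in a ball $V\times V'\times W$. Fix a homeomorphism $\kappa:V'\to W$. Choose points $(u_i,x_i,y_i)$ in this set such that $C'=\{(u_i,x_i):i\in\omega\}$ is a dense subset of $V\times V'$ and $|y_i-\kappa(x_i)|\to0$. Suppose that $C'\bowtie_sL$ is dense in a ball $V_1\times V_1'\times W_1$ for some $L\in\LL$. Every open subset of this ball is hit by points coming from infinitely many $i$. Hence $L_0\bowtie_sL$ is dense in $V_1\times\kappa[V_1']\times W_1$, a contradiction.
\end{proof}

\begin{lemma}\label{matrix}
For every $s\geq1$ there are families $\Aa^s_\xi$, for $\xi<\hQ$, of countable thick subsets of $\OO^s$ with the following properties.
\begin{enumerate}
\item[(a)] Each $\Aa^s_\xi$ is maximal among such families with pairwise thin intersections.
\item[(b)] If $\eta<\xi$ and $P\in\Aa^s_\xi$, then every ball contains a ball $V$ such that $P\cap V$ is contained in a member of $\Aa^s_\eta$.
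\item[(c)] Each thick set is contained in a member of $\Aa^s_\xi$ for only boundedly many $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Aa^s_0$ as in (a), with each member a dense subset of some ball. Let $Q\in\Aa^s_0$. For every ball $V$ inside the closure of $Q$, the definition of $\hQ$ and Sierpi\'nski's theorem give requirements $\DD^V_\eta$ on $Q\cap V$, for $\eta<\hQ$, with empty intersection. Call $P\subseteq Q$ \emph{$\xi$-small} if it is contained in a dense $R\subseteq Q$ such that $R\cap V\in\DD^V_\eta$ for all such $V$ and all $\eta\leq\xi$. If $P$ is dense in $V$ and $\xi$-small, then $P\cap V\in\DD^V_\eta$ for all $\eta\leq\xi$. So no thick set is $\xi$-small for unboundedly many $\xi$.

Let $\xi>0$, and suppose that the earlier families are given. Every countable thick set has a thick subset that is a $\xi$-small subset of a member of $\Aa^s_0$ and satisfies (b). Indeed, after passing to a subset of some $Q$ that is dense in a ball, this amounts to fewer than $\hQ$ requirements. Let $\Aa^s_\xi$ be a maximal family of such sets with pairwise thin intersections. Then (a) and (b) hold. So does (c), since a thick set is contained in at most one member of $\Aa^s_0$.
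\end{proof}

Fix these families. The members of $\Aa^s_\xi$ are the \emph{nodes} of \emph{level} $\xi$, and nodes of different levels are regarded as distinct. Let $C\subseteq\OO^n$ be countable dense, let $s\leq n$, and let $\pi$ be the projection on the first $s$ coordinates. We say that $C$ is \emph{$(s,\xi)$-settled} if every ball contains a ball $V$ such that either $\pi[C\cap V]$ is contained in a member of $\Aa^s_\xi$, or no member of $\Aa^s_\xi$ interacts with $C\cap V$. This is a requirement: if $P$ interacts with $C\cap U$, then $C\cap\pi^{-1}[P]$ is dense in a ball inside $U$.

\begin{lemma}\label{settled}
Let $C\subseteq\OO^n$ be $(s,\xi)$-settled.
\begin{enumerate}
\item[(a)] Only countably many members of $\Aa^s_\xi$ interact with $C$.
\item[(b)] If $n=s$ and $C$ interacts with a set $L$ of arity at least $s$, then some member of $\Aa^s_\xi$ interacts with both $C$ and $L$.
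\end{enumerate}
\end{lemma}

\begin{proof}
(a) A node that interacts with $C$ interacts with $C\cap V$ for some ball $V$ as in the definition. At most one member of $\Aa^s_\xi$ does so for each $V$.

(b) The set $C\bowtie_sL$ is dense in a ball $V\times W$. By maximality of $\Aa^s_\xi$, the second alternative in the definition cannot occur. So we can shrink $V$ to get $C\cap V\subseteq P$ for some $P\in\Aa^s_\xi$. This $P$ works.
\end{proof}

\begin{lemma}\label{fresh}
Let $\NN$ be a set of fewer than $\cccc$ nodes and let $s\leq n$. The following is a requirement on $C\subseteq\OO^n$: for some $\xi<\hQ$, the set $C$ is $(s,\eta)$-settled for all $\eta\leq\xi$, and no member of $\NN\cap\Aa^s_\xi$ interacts with $C$.
\end{lemma}

\begin{proof}
The property is clearly preserved as required, so we only have to attain it. Say that $\xi$ \emph{separates} $C_0$ and $C_1$ if there are no $P\in\Aa^s_\xi$ and ball $V$ such that both $C_0\cap\pi^{-1}[P]$ and $C_1\cap\pi^{-1}[P]$ are dense in $V$. By Lemma \ref{matrix}(b), every larger ordinal then separates them too.

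We claim that every countable dense $C$ has two dense subsets that are separated by some $\xi$. The sets $\pi[C\cap V]$, where $V$ is a ball, are thick and countable in number. So we can choose $\xi$ such that none of them is contained in a member of $\Aa^s_\xi$. Let $C_0\subseteq C$ be dense and $(s,\xi)$-settled, as witnessed by disjoint balls $V_i$ with dense union. If $\pi[C_0\cap V_i]\subseteq P_i\in\Aa^s_\xi$, let $C_1^i=(C\cap V_i)\setminus\pi^{-1}[P_i]$, which is dense in $V_i$ by the choice of $\xi$. Otherwise let $C_1^i=C_0\cap V_i$. Then $\xi$ separates $C_0$ and $C_1=\bigcup_iC_1^i$.

Iterate the claim along $2^{<\omega}$ and take dense pseudointersections along the branches. This gives dense sets $C_x\subseteq C$ for $x\in2^\omega$, and a single $\xi<\hQ$ that separates any two of them. Since there are countably many balls, each member of $\Aa^s_\xi$ interacts with only countably many $C_x$. So some $C_x$ interacts with no member of $\NN\cap\Aa^s_\xi$. Shrink it so that it is $(s,\eta)$-settled for all $\eta\leq\xi$.
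\end{proof}

\section{The construction}

Fix $S$. Choose countable dense sets $D_m\subseteq\OO^m$ for $m\geq1$ such that no point of $\OO$ occurs twice as a coordinate of their elements. Let $X_0$ be the set of all these coordinates, and let $Y_0=\FF_0=\varnothing$.

List the following tasks in type $\cccc$, with each task appearing cofinally often.
\begin{enumerate}
\item[(I)] Pairs $(A,B)$ of countable dense subsets of $\OO^n$, for $n\in S$.
\item[(II)] Pairs $(A,B)$ of singletons in $\OO$. These are omitted in the rigid version.
\item[(III)] Perfect subsets of $\OO$.
\item[(IV)] Continuous maps $\varphi:T\to\OO$, where $T$ is a dense $\Gd$ subset of a ball in some $\OO^m$.
\end{enumerate}

We will build increasing sequences of sets $X_\alpha,Y_\alpha\subseteq\OO$ and of sets $\FF_\alpha$ of operations with distinct indices, for $\alpha<\cccc$, taking unions at limits. They will have size at most $\max\{|\alpha|,\omega\}$, and $X_\alpha$ will be $\FF_\alpha$-closed and disjoint from $Y_\alpha$. The set $X_{\alpha+1}$ will be either $X_\alpha$ or a free extension in the sense of \S3, with $(\FF,Z,Y)=(\FF_\alpha,X_\alpha,Y_\alpha)$. In the latter case we select heads by Lemma \ref{heads}. Thus no point is ever used twice as a coordinate of a head, and the heads selected at stage $\alpha$ have no coordinate in $X_\alpha$.

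The \emph{free marks} of an operation $f$ are the set of heads of its instances selected so far, and the images of this set under coordinate permutations.

An operation $f$ of arity $n$ that is added at stage $\alpha$ for a task $(A,B)$ of kind (I) will come with the following data.
\begin{itemize}
\item Disjoint dense sets $R_f^-\subseteq A$ and $R_f^+\subseteq B$, for which $f$ satisfies Lemma \ref{family}(a).
\item A set $\KK_f\subseteq\FF_\alpha$ of size less than $\hQ$ such that $\KK_h\subseteq\KK_f$ for all $h\in\KK_f$.
\end{itemize}
Let $G_f$ be the group of words over $\KK_f$ on $\OO^n$, which has size less than $\hQ$. The \emph{reserved marks} of $f$ are the sets $g[R_f^-]$ and $g[R_f^+]$ for $g\in G_f$. They are dense in $\OO^n$ and contained in $X_\alpha^n$. An operation added for a task of kind (II) has $\KK_f=\varnothing$ and no reserved marks. A \emph{mark} is a free or reserved mark.

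We will maintain the following conditions.
\begin{enumerate}
\item\label{sparse} For all $g,g'\in G_f$ there is a thin set such that, for distinct $r,r'\in R_f^-\cup R_f^+$ outside it, no point is a coordinate of both $g(r)$ and $g'(r')$.
\item\label{cross} If $L$ and $L'$ are marks of arity greater than $s$, then $L\bowtie_sL'$ is thin.
\item\label{know} If a reserved mark of $f$ interacts with a mark of an earlier operation $h$, then $h\in\KK_f$, and the arity of $h$ is at most that of $f$.
\item\label{clean} No reserved mark of arity less than $m$ interacts with the image of $D_m$ under a coordinate permutation.
\item\label{levels} Each reserved mark $L$ of arity $k$ has ordinals $\xi(L,s)<\hQ$ attached to it, for $1\leq s\leq k$, such that $L$ is $(s,\eta)$-settled for all $\eta\leq\xi(L,s)$. Say that $f$ \emph{uses} $P\in\Aa^s_\eta$ if $P$ interacts with a reserved mark $L$ of $f$ with $\eta\leq\xi(L,s)$, and that $f$ \emph{claims} $P$ if this happens with $\eta=\xi(L,s)$. No node claimed by $f$ is used by an earlier operation.
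\end{enumerate}

Selecting new heads cannot destroy these conditions. New heads have no coordinate in common with the reserved marks chosen up to and including the current stage. Moreover, points of two free marks share a coordinate only if they are permutations of the same head, so condition (\ref{cross}) always holds for two free marks. For the same reasons, the conditions persist at limit stages.

\subsection*{Tasks of kinds (II), (III) and (IV)}
For a task of kind (II), do nothing unless $A\cup B\subseteq X_\alpha$. In that case, use Lemmas \ref{family} and \ref{free}(c) to extend freely by an operation that maps $A$ onto $B$.

For a task of kind (III), use Lemma \ref{free}(a) to extend freely by a point of the perfect set. Then put a point of the perfect set that is not in $X_{\alpha+1}$ into $Y_{\alpha+1}$.

For a task of kind (IV), do nothing if $\varphi$ agrees with a polynomial over $(\FF_\alpha,X_\alpha)$ on a non-empty open subset of $T$. Otherwise, extend by a point $p$ given by Lemma \ref{kill}, and put $\varphi(p)$ into $Y_{\alpha+1}$.

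\subsection*{Tasks of kind (I)}
Do nothing unless $A\cup B\subseteq X_\alpha^n$. Assume that this inclusion holds, and let $\NN$ be the set of nodes used by members of $\FF_\alpha$. By Lemma \ref{settled}(a), each operation uses fewer than $\hQ$ nodes. Since $\hQ\leq\cccc$ and $\hQ$ is regular, it follows that $|\NN|<\cccc$. Call a countable dense $C\subseteq\OO^n$ \emph{admissible} if, for each $s\leq n$, it meets the requirement of Lemma \ref{fresh} with some witness $\xi(C,s)$.

We claim that an admissible $C$ interacts with marks of fewer than $\hQ$ members of $\FF_\alpha$. As $C$ is countable, it shares coordinates with only countably many heads, which takes care of the free marks. Suppose that $C$ interacts with a reserved mark $L$ of an operation $h$ of arity $k$. Let $s=\min\{n,k\}$ and $\eta=\min\{\xi(C,s),\xi(L,s)\}$. By Lemma \ref{settled}(b), some $P\in\Aa^s_\eta$ interacts with both $C$ and $L$. Then $P\in\NN$, so $\eta<\xi(C,s)$. Hence $\eta=\xi(L,s)$, and $h$ claims $P$. By condition (\ref{levels}), each node is claimed by at most one operation. By Lemma \ref{settled}(a), fewer than $\hQ$ nodes in $\bigcup_{\eta<\xi(C,s)}\Aa^s_\eta$ interact with $C$. This proves the claim.

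Start with disjoint dense sets $R_0^-\subseteq A$ and $R_0^+\subseteq B$, and with $\KK_0=\varnothing$. Given $R_k^\pm$ and $\KK_k$ with $|\KK_k|<\hQ$, choose dense sets $R_{k+1}^\pm\subseteq R_k^\pm$ such that $g[R_{k+1}^\pm]$ is admissible for every word $g$ over $\KK_k$ on $\OO^n$. Obtain $\KK_{k+1}$ from $\KK_k$ by adding $\{h\}\cup\KK_h$ for every $h\in\FF_\alpha$ that has a mark interacting with one of these sets $g[R_{k+1}^\pm]$. By the claim, $|\KK_{k+1}|<\hQ$.

Let $\KK_f=\bigcup_k\KK_k$, and let $R^\pm\subseteq R^\pm_0$ be dense pseudointersections of the sets $R_k^\pm$. For every $g\in G_f$, the sets $g[R^\pm]$ are admissible and interact only with marks of members of $\KK_f$. This remains true when $R^\pm$ are shrunk further.

Now view $R^-\cup R^+$ as a topological sum, and shrink it to meet the following requirements, of which there are fewer than $\hQ$.
\begin{itemize}
\item Condition (\ref{sparse}) for each pair $g,g'\in G_f$. This is a requirement, because the points of a dense subset can be chosen one at a time, each avoiding the thin set of those $r$ for which $g(r)$ or $g'(r)$ has a coordinate in a given finite set.
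\item The requirement of Lemma \ref{joins}(a) for each $g[R^\pm]$ and each $L$ of arity greater than $n$ that is a mark of a member of $\KK_f$ or a permuted copy of some $D_m$. When $L$ is a reserved mark, the hypothesis of the lemma follows from condition (\ref{sparse}).
\item The requirement of Lemma \ref{joins}(b) for each $g[R^\pm]$ and each $s<n$, where $\LL$ consists of all existing marks of arity greater than $s$. The hypothesis of the lemma is condition (\ref{cross}).
\end{itemize}
Call the resulting sets $R_f^\pm$. Conditions (\ref{sparse}), (\ref{know}) and (\ref{clean}) hold by construction, and (\ref{levels}) holds by admissibility. Condition (\ref{cross}) remains to be checked only for two new marks. By (\ref{sparse}), outside a thin set, $(u,x)=g(r)$ and $(u,y)=g'(r')$ imply $r=r'$. Then $y$ is a fixed continuous function of $(u,x)$, and the graph of such a function is thin.

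Finally, apply Lemma \ref{family} to $A$, $B$ and $R_f^\pm$ with a new index. By Lemma \ref{free}(c), we can choose $f=f_t$ so that the extension is free. Let $\FF_{\alpha+1}=\FF_\alpha\cup\{f\}$.

This completes the recursion. Let $X=\bigcup_{\alpha<\cccc}X_\alpha$ and $\FF=\bigcup_{\alpha<\cccc}\FF_\alpha$.

\section{The verification}

The set $X$ is $\FF$-closed and disjoint from every $Y_\alpha$, and every instance in $X$ is exceptional or has a head. The tasks of kind (III) make $X$ a Bernstein set. Since $\cccc$ has uncountable cofinality, every countable subset of $X$ is contained in some $X_\alpha$. So the tasks of kind (I) make $X^n$ $\CDH$ for $n\in S$, and those of kind (II) make $X$ homogeneous.

\begin{lemma}\label{local}
Let $h$ be a homeomorphism of $X^m$. Every ball contains a ball $V$ such that $h$ agrees on $V\cap X^m$ with a word over $\FF$.
\end{lemma}

\begin{proof}
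Let $U$ be a ball. By Kuratowski's extension theorem \cite[Theorem 3.8]{kechris}, any continuous map $U\cap X^m\to X$ extends to a continuous $\varphi:T\to\OO$, where $T$ is a dense $\Gd$ subset of $U$. When the task $\varphi$ was considered, we cannot have applied Lemma \ref{kill}, since that would give $p\in U\cap X^m$ with $\varphi(p)\notin X$. So $\varphi$ agrees with a polynomial on a non-empty open subset of $T$.

Apply this successively to the coordinates of $h$ and then to those of $h^{-1}$, shrinking the balls each time. We obtain maps $\tau$ and $\sigma$ with polynomial coordinates and a ball $U'\subseteq U$ such that $h=\tau$ on $U'\cap X^m$ and $h^{-1}=\sigma$ on $h[U'\cap X^m]$. By density, $\sigma\circ\tau$ is the identity on $U'$. Only finitely many operations and constants are involved, so Lemma \ref{word} applies.
\end{proof}

If $1\notin S$ and the tasks of kind (II) are omitted, then there are no unary operations, and the only word on $\OO$ is the identity. In this case Lemma \ref{local} shows that $X$ is rigid.

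It remains to count types. We first record how two marks can overlap.

\begin{lemma}\label{overlap}
Let $L$ and $L'$ be marks of $f$ and $f'$, of arities $n\geq n'$, and assume that $L\bowtie_sL'$ is thick. Then $s=n'$, and one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is reserved and $f'\in\KK_f$.
\item[(b)] $n=n'$, $L'$ is reserved, and $f\in\KK_{f'}$.
\item[(c)] $f=f'$, and the two marks are both reserved or both free.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (\ref{cross}) gives $s=n'$. Free marks of distinct operations share no coordinates. A reserved mark shares no coordinates with the free marks of the same operation or of a later one. So if (c) fails, then $f\neq f'$ and the mark of the later operation is reserved. Now apply condition (\ref{know}).
\end{proof}

\begin{lemma}\label{fixed}
Let $m\notin S$, let $w$ be a word over $\FF$ on $\OO^m$, and let $E\subseteq D_m$ be a thick set with $w[E]\subseteq D_m$. Then $w(d)=d$ for some $d\in E$.
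\end{lemma}

\begin{proof}
Fix an ultrafilter on $E$ all of whose members are thick. All statements below are meant to hold for almost all $d$ with respect to this ultrafilter. We consider representations
$$
w(d)=\big(\sigma\circ\varphi_\ell^{I_\ell}\circ\dots\circ\varphi_1^{I_1}\big)(d),
$$
where $\sigma$ is a coordinate permutation and each $\varphi_i$ is a word over $\FF$. Let $x_0=d$ and $x_i=\varphi_i^{I_i}(x_{i-1})$. Each $x_i$ lies in $X^m$ and is the image of $d$ under a homeomorphism of $\OO^m$. Hence, for any list $I$, the tuple $x_i\re I$ avoids any given thin set.

Say that step $i$ \emph{rises}, with operation $f$, if one of the following holds for some $\epsilon\in\{+,-\}$, where $f^\pm$ stands for $f^{\pm1}$.
\begin{itemize}
\item \emph{Reserved type}: $\varphi_i=g\circ f^\epsilon$ with $g\in G_f$, and $f^\epsilon(x_{i-1}\re I_i)\in R_f^\epsilon$.
\item \emph{Free type}: $\varphi_i=f^\epsilon$, and $x_i\re I_i$ is the head of the instance being applied.
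\end{itemize}
Say that step $i$ \emph{falls} if its inverse, taking $x_i$ to $x_{i-1}$, rises. The output of a rising step and the input of a falling step lie in a mark of the corresponding operation and type.

There is a representation in which every step rises or falls. Indeed, write $w$ using single operations, and move the permutations to the end. Each instance that is applied has a head or is exceptional. An exceptional instance $(f,a)$ of kind (I) has $a\in R_f^-$ or $f(a)\in R_f^+$. An operation of kind (II) has only one exceptional instance, which is avoided. The ultrafilter selects one alternative for each step.

Among such representations, choose one with $\ell$ minimal, and assume that $\ell>0$. Both $x_0$ and $x_\ell$ lie in permuted copies of $D_m$. So no tuple $x_0\re I$ or $x_\ell\re I$ lies in a mark. For free marks, this is because heads have no coordinates in $X_0$. For reserved marks it follows from condition (\ref{clean}), since their arity belongs to $S$ and is therefore different from $m$.

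In particular, the last step does not rise. Let $j$ be least such that step $j$ falls. Its input is not part of $x_0$, so $I_j$ meets $I_i$ for some $i<j$. Take the largest such $i$. Step $j$ commutes with the steps in between, so we may assume that $j=i+1$.

Step $i$ rises, say with operation $f$, and step $j$ falls, say with operation $f'$. Thus $x_i\re I_i$ lies in a mark of $f$ and $x_i\re I_j$ lies in a mark of $f'$. Since $x_i$ avoids thin sets, suitably permuted copies $L,L'$ of these marks have $L\bowtie_sL'$ thick, where $s$ is the number of coordinates common to $I_i$ and $I_j$. These copies are again marks of the same operations and types. Lemma \ref{overlap} leaves three possibilities.

\emph{Case 1: $I_j\subseteq I_i$, step $i$ has reserved type, and $f'\in\KK_f$.} Since $\KK_{f'}\subseteq\KK_f$, step $j$ acts on the coordinates in $I_i$ as an element of $G_f$. So the two steps merge into one rising step.

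\emph{Case 2: $I_i\subseteq I_j$, step $j$ has reserved type, and $f\in\KK_{f'}$.} Symmetrically, the two steps merge into one falling step.

\emph{Case 3: $f=f'$, the lists $I_i$ and $I_j$ have the same entries, and the two steps have the same type.} We claim that $x_{i-1}\re I_i=x_{i+1}\re I_j$. For the free type, the two heads share a coordinate, so they belong to the same instance, and the claim says that the other sides agree. For the reserved type, write $x_i\re I_i=g(r)$ and $x_i\re I_j=g'(r')$, where
$$
r=f^\epsilon(x_{i-1}\re I_i)\in R_f^\epsilon\quad\text{and}\quad r'=f^{\epsilon'}(x_{i+1}\re I_j)\in R_f^{\epsilon'}.
$$
Both $r$ and $r'$ avoid the thin set in condition (\ref{sparse}), so $r=r'$. As $R_f^-\cap R_f^+=\varnothing$, we get $\epsilon=\epsilon'$, and the claim follows. So the two steps together act as a coordinate permutation. Delete them, and move this permutation to the end by relabeling the later lists.

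Each case contradicts the minimality of $\ell$. Hence $\ell=0$ and $w(d)=\sigma(d)$. Then $w(d)$ and $d$ are points of $D_m$ with a common coordinate, so they are equal.
\end{proof}

To finish the proof of Theorem \ref{main}, let $m\notin S$. Partition $D_m$ into infinitely many dense sets, and take unions of these along an almost disjoint family of size $\cccc$. This gives countable dense subsets $E_x$ of $X^m$, for $x\in2^\omega$, such that $E_x\setminus E_y$ is dense whenever $x\neq y$.

Suppose that $x\neq y$ and that $h[E_x]=E_y$ for some homeomorphism $h$ of $X^m$. By Lemma \ref{local}, $h$ agrees with a word on $V\cap X^m$ for some ball $V$. Lemma \ref{fixed}, applied to $(E_x\setminus E_y)\cap V$, yields $d\in E_x\setminus E_y$ with $d=h(d)\in E_y$. This contradiction shows that $X^m$ has $\cccc$ types of countable dense subsets. \qed

\begin{thebibliography}{99}

\bibitem{bdh}\textsc{B. Balcar, M. Doucha, M. Hru\v{s}\'ak.} Base tree property. \emph{Order} \textbf{32} (2015), 69--81.

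\bibitem{bhh}\textsc{B. Balcar, F. Hern\'andez-Hern\'andez, M. Hru\v{s}\'ak.} Combinatorics of dense subsets of the rationals. \emph{Fund. Math.} \textbf{183} (2004), 59--80.

\bibitem{bps}\textsc{B. Balcar, J. Pelant, P. Simon.} The space of ultrafilters on $N$ covered by nowhere dense sets. \emph{Fund. Math.} \textbf{110} (1980), 11--24.

\bibitem{bb}\textsc{S. Baldwin, R.E. Beaudoin.} Countable dense homogeneous spaces under Martin's axiom. \emph{Israel J. Math.} \textbf{65} (1989), 153--164.

\bibitem{franklin}\textsc{P. Franklin.} Analytic transformations of everywhere dense point sets. \emph{Trans. Amer. Math. Soc.} \textbf{27} (1925), 91--100.

\bibitem{hg}\textsc{R. Hern\'andez-Guti\'errez.} Countable dense homogeneity and the double arrow space. \emph{Topology Appl.} \textbf{160} (2013). arXiv:1809.06816.

\bibitem{hhm}\textsc{R. Hern\'andez-Guti\'errez, M. Hru\v{s}\'ak, J. van Mill.} Countable dense homogeneity and $\lambda$-sets. \emph{Fund. Math.} \textbf{226} (2014), 157--172.

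\bibitem{hevessy}\textsc{M. Hevessy.} Zero-dimensional metrizable CDH space $X$ such that $X^2$ is not CDH. arXiv:2411.17573.

\bibitem{hm}\textsc{M. Hru\v{s}\'ak, J. van Mill.} Open problems on countable dense homogeneity. \emph{Topology Appl.} \textbf{241} (2018), 185--196.

\bibitem{hz}\textsc{M. Hru\v{s}\'ak, B. Zamora Avil\'es.} Countable dense homogeneity of definable spaces. \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 3429--3435.

\bibitem{jech}\textsc{T. Jech.} \emph{Set theory.} Third millennium edition. Springer, Berlin, 2003.

\bibitem{kechris}\textsc{A.S. Kechris.} \emph{Classical descriptive set theory.} Graduate Texts in Mathematics, 156. Springer, New York, 1995.

\bibitem{lawrence}\textsc{L.B. Lawrence.} A rigid subspace of the real line whose square is a homogeneous subspace of the plane. \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 2535--2556.

\bibitem{medini}\textsc{A. Medini.} Products and countable dense homogeneity. \emph{Topology Proc.} \textbf{46} (2015). arXiv:1307.0184.

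\bibitem{vanmill}\textsc{J. van Mill.} Sierpi\'nski's technique and subsets of $\mathbb{R}$. \emph{Topology Appl.} \textbf{44} (1992), 241--261.

\end{thebibliography}
\end{document}
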